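\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\ul}{\overline{u}_l}
\newcommand{\ur}{\overline{u}_r}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Planar shock profiles under large periodic perturbations]{Asymptotic stability of planar shock profiles under large periodic perturbations for scalar viscous conservation laws with general flux}
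\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every planar shock profile of a scalar viscous conservation law in $\R^d$ is asymptotically stable in $L^\infty$, up to an explicit shift, under all bounded periodic perturbations of zero average. The flux need not be convex, the shock may be sonic, nothing is assumed small, and the two sides of the shock may carry unrelated period lattices. If a further perturbation with an integrable envelope in the normal variable is added, the front follows a linear law, which is a heat equation for Lax shocks. The solution then tends to a single planar shock if and only if the mass of that perturbation on normal lines has a uniform mean. For transversally periodic data we obtain an exponential rate for Lax shocks, and a necessary and sufficient condition for convergence to the family of translates of any shock. The proof combines a nonlinear change of unknown which removes the oscillations, a Liouville theorem, and a kinetic identity in coordinates adapted to the shock.
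\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $d\ge1$ and write $x=(x_1,y)\in\R\times\R^{d-1}$. We study the problem
\begin{equation}\label{CL}
\p_tu+\dv f(u)=\nu\Delta u,\quad x\in\R^d,\ t>0,\qquad u(\cdot,0)=u_0\in L^\infty(\R^d),
\end{equation}
where $\nu>0$ is fixed and $f=(f_1,F):\R\to\R\times\R^{d-1}$ is any smooth flux. It has a unique bounded solution $u(\cdot,t)=S_tu_0$. The semigroup $S_t$ preserves order, and each derivative of $u$ is bounded on $\{t\ge1\}$ in terms of $f$, $\nu$ and $\|u_0\|_\infty$.

Let $\ul\ne\ur$ be two states. We pass to the frame which moves with the velocity $(f(\ul)-f(\ur))/(\ul-\ur)\in\R^d$, add a constant to $f$, and change the sign of $u$ if necessary. Thus there is no loss of generality in assuming
\[
\ul>\ur,\qquad f(\ul)=f(\ur)=0.
\]
A planar shock profile is then a stationary solution $\phi(x_1)$ with
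\begin{equation}\label{ode}
\nu\phi'=f_1(\phi),\qquad \phi(-\infty)=\ul,\quad\phi(+\infty)=\ur.
\end{equation}
It exists exactly when $f_1<0$ on $(\ur,\ul)$, and this is our only assumption on $f$. The shock is a \emph{Lax shock} if $f_1'(\ul)>0>f_1'(\ur)$, and is \emph{sonic} otherwise. We set $\phi_a=\phi(\cdot-a)$.

The data we are mainly interested in have the form
\begin{equation}\label{ic}
\begin{aligned}
&u_0(x)=\phi(x_1)+w_{0l}(x)\one_{\{x_1<0\}}+w_{0r}(x)\one_{\{x_1>0\}}+\rho(x),\\
&|\rho(x)|\le R(x_1),\qquad R\in L^1(\R)\cap L^\infty(\R).
\end{aligned}
\end{equation}
Here $w_{0l},w_{0r}\in L^\infty(\R^d)$ have zero average and are periodic with respect to two lattices of full rank. The lattices need not be related to each other or to the plane $\{x_1=0\}$. No decay or periodicity in $y$ is required of $\rho$.

\medskip

For $d=1$ and localized perturbations, the stability theory goes back to Il'in--Ole\u{\i}nik \cite{IO}. Non-convex fluxes were treated in \cite{JGK,MN}, and Freist\"uhler--Serre \cite{FS} proved that every profile is stable in $L^1$. For $d\ge2$, Goodman \cite{Go}, Goodman--Miller \cite{GM} and Hoff--Zumbrun \cite{HZ} studied small localized perturbations and found that they spread diffusively along the front. Large perturbations in cylinders were considered by Kenig--Merle \cite{KM}, through a Liouville theorem, and by Kang--Oh \cite{KO}.

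Periodic perturbations were studied by Xin--Yuan--Yuan \cite{XYY}, whose main theorem is our starting point. For $d=1$, strictly convex $f$ and $R=Ce^{-\beta|x_1|}$, they proved exponential convergence to a translate of $\phi$, and computed the contribution of the oscillations to the shift. Yuan \cite{Yu} obtained a multi-dimensional version for small, transversally periodic perturbations. Recently Ding--Yuan--Yuan \cite{DYY} showed, for $d=1$ and uniformly convex flux, that the solution approaches the family $\{\phi_a\}$ if and only if the perturbation has uniform mean zero; see \cite{ES,GS} for earlier special cases. They also proved that the shift converges when the primitive of the perturbation has almost periodic tails, and that it can diverge under a small quasi-periodic perturbation. Both \cite{XYY} and \cite{DYY} use convexity and the maximum principle for primitives. Neither tool is available for \eqref{CL}, \eqref{ic}.

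\medskip

Some notation is needed for the statements. A function $g\in L^\infty(\R^n)$ has the \emph{uniform mean} $\langle g\rangle$ if its averages over the cubes $p+[0,\ell]^n$ tend to $\langle g\rangle$ as $\ell\to\infty$, uniformly in $p$. Bounded periodic functions and uniform limits of trigonometric polynomials have uniform means. For $i=l,r$, let $u_i(\cdot,t)=S_t(\overline u_i+w_{0i})$, and let $\Psi_i\in C^1(\R^d)$ be a periodic solution of $\Delta\Psi_i=w_{0i}$. Set
\begin{align}
m_0(y)&=\int_\R\rho(x_1,y)\,dx_1,\label{m0}\\
X_2&=\int_0^\infty\Big(\langle f_1(u_l(\cdot,t))\rangle-\langle f_1(u_r(\cdot,t))\rangle\Big)dt
+\langle\p_1\Psi_l(0,\cdot)\rangle-\langle\p_1\Psi_r(0,\cdot)\rangle.\label{X2}
\end{align}
The integrand in \eqref{X2} decays exponentially. Finally, define a probability density on $\R^{d-1}$ by $K_t(y)=\int_\R\mathcal G(x_1,y,t)\,dx_1$, where $\mathcal G$ solves the linearized problem
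\begin{equation}\label{lin}
\p_t\mathcal G+\dv\big(f'(\phi)\mathcal G\big)=\nu\Delta\mathcal G,\qquad
\mathcal G|_{t=0}=\frac{|\phi'(x_1)|}{\ul-\ur}\,\delta_0(y).
\end{equation}
When $d=1$, $m_0$ is a number and $K_t*m_0=\langle m_0\rangle=m_0$.

Our main result is the following.

\begin{Thm}\label{Thm-main}
Let $d\ge1$, let $\phi$ be any shock profile \eqref{ode}, and let $u_0$ satisfy \eqref{ic}. Then
\begin{equation}\label{law}
\lim_{t\to\infty}\sup_{x\in\R^d}\big|u(x,t)-\phi\big(x_1-X(y,t)\big)\big|=0,\qquad
X(\cdot,t):=\frac{K_t*m_0+X_2}{\ul-\ur}.
\end{equation}
If $m_0$ has a uniform mean, then
\begin{equation}\label{conv}
\lim_{t\to\infty}\|u(\cdot,t)-\phi_{X_\infty}\|_\infty=0,\qquad X_\infty:=\frac{\langle m_0\rangle+X_2}{\ul-\ur}.
\end{equation}
If $m_0$ has no uniform mean, then $\liminf_{t\to\infty}\inf_{a\in\R}\|u(\cdot,t)-\phi_a\|_\infty>0$.
\end{Thm}

In particular, \eqref{conv} holds for $u_0=\phi+w_0$ with any bounded periodic $w_0$ of zero average. For $d=1$ and period $p_i$ one has $\Psi_i'(0)=-p_i^{-1}\int_0^{p_i}\int_0^xw_{0i}$, so $X_\infty$ is the shift found in \cite{XYY}. The integrability of $R$ cannot be weakened: if $w_{0l}=w_{0r}=0$ and $\rho=R\notin L^1$, comparison with integrable perturbations shows that the front escapes to infinity, as in \cite[Remark 4.2]{GS}.

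The next theorem makes the motion of the front explicit.

\begin{Thm}\label{Thm-heat}
Let $d\ge2$ and suppose that $F/f_1\in L^2(\ur,\ul)$, which is true for every Lax shock. Then \eqref{law} remains valid when $X$ is replaced by the bounded solution of
\[
\p_tX=\dv_y(D\nabla_yX),\quad X|_{t=0}=\frac{m_0+X_2}{\ul-\ur},\qquad
D=\nu\Big(I+\frac1{\ul-\ur}\int_{\ur}^{\ul}\frac{F\otimes F}{f_1^2}\,dk\Big).
\]
\end{Thm}

An effective diffusion of the front appears in \cite{GM,HZ} for small localized data. To our knowledge Theorems \ref{Thm-main} and \ref{Thm-heat} are new even when $w_{0l}=w_{0r}=0$. For results of a similar kind on reaction--diffusion fronts, see \cite{RR,MaNa,RW}.

We call $u_0$ \emph{transversally periodic} if it is periodic in $y$ with respect to a lattice of full rank in $\R^{d-1}$. For $d=1$ this is no restriction.

\begin{Thm}\label{Thm-rate}
Let $u_0$ satisfy \eqref{ic} with $R=Ce^{-\beta|x_1|}$, $\beta>0$. If $\phi$ is a Lax shock and $u_0$ is transversally periodic, then there are $C,\mu>0$ such that
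\begin{equation}\label{exp}
\|u(\cdot,t)-\phi_{X_\infty}\|_\infty\le Ce^{-\mu t},\qquad t>0.
\end{equation}
Neither of the two hypotheses can be dropped:
\begin{enumerate}
\item for every sonic shock, \eqref{exp} fails for some compactly supported $\rho=\rho(x_1)$, with $w_{0l}=w_{0r}=0$;
\item for $d=2$ there are a Lax shock and arbitrarily small smooth periodic $w_{0l}$ for which \eqref{exp} fails, with $w_{0r}=\rho=0$.
\end{enumerate}
\end{Thm}

The case of \eqref{exp} in which $d=1$ and $f$ is strictly convex is \cite[Theorem 1.1]{XYY}. Our last result does not assume \eqref{ic}. It extends the criterion of \cite{DYY} to all fluxes, all profiles and all cylinders. The estimates in \cite{DYY} are moreover uniform in $\nu$, a question which we do not address.

\begin{Thm}\label{Thm-crit}
Let $\phi$ be any shock profile. Let $u_0\in L^\infty(\R^d)$ be transversally periodic, with average $u_0^\flat(x_1)$ in $y$. Then $\inf_a\|u(\cdot,t)-\phi_a\|_\infty\to0$ as $t\to\infty$ if and only if $u_0^\flat-\phi$ has uniform mean zero on $\R$.
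\end{Thm}

The analogous statement without transversal periodicity is false for $d\ge2$. Indeed, under \eqref{ic} the function $u_0-\phi$ always has uniform mean zero on $\R^d$, while $m_0$ can be any bounded function.

\medskip

There are two main difficulties in Theorem \ref{Thm-main}. The first is that the ansatz of \cite{XYY}, a convex combination of $u_l$ and $u_r$, leaves an error which is not dominated by $|\phi'|$ at a sonic end. We embed $u_l$ and $u_r$ in a family of exact periodic solutions, and take the parameter of the family as the new unknown. This reduces the problem to the case $w_{0l}=w_{0r}=0$.

The second difficulty is that the reduced perturbation is still large and has infinite mass, so that neither $L^1$ contraction nor linearization applies. A Liouville theorem shows that the front becomes locally flat, but it does not locate the front. For this we write the kinetic formulation \cite{LPT} in coordinates given by the translates of $\phi$. The result is exactly the linearized equation, with a source controlled by the entropy dissipation. When it is tested against slowly varying solutions of the adjoint equation, the total effect of the source is small, uniformly in time.

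\section{Preliminaries and ansatz}

By scaling $(x,t)$ and by an affine change of $u$, we assume from now on that
\[
\nu=1,\qquad \ul=1,\qquad\ur=0.
\]
We use $\xi$ for the argument of $\phi$, and set
\begin{gather*}
h=-\phi',\qquad b=(b_1,\tilde b)=f'(\phi),\\
L=\p_\xi^2+b_1\p_\xi=h^{-1}\p_\xi(h\,\p_\xi),\qquad \cA=L+\Delta_y+\tilde b(\xi)\cdot\nabla_y.
\end{gather*}
Then $h$ is a positive bounded probability density and $h'=b_1h$. In particular,
\begin{equation}\label{h}
h(\xi+a)\le e^{C|a|}h(\xi),\qquad \int_\R(\phi_a-\phi)\,d\xi=a.
\end{equation}

The difference $w$ of two bounded solutions $u,\tilde u$ satisfies
\begin{equation}\label{diff}
\p_tw+\dv(Bw)=\Delta w,\qquad B=B(u,\tilde u):=\int_0^1f'\big(\tilde u+\tau(u-\tilde u)\big)\,d\tau.
\end{equation}
We shall use the following two known results.

\begin{Lem}[\cite{Ar}]\label{Lem-Ar}
If $B$ is bounded, the fundamental solution of \eqref{diff} has integral $1$ in $x$, and for $0<\tau\le T$,
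\[
C^{-1}\tau^{-d/2}e^{-C|x-x'|^2/\tau}\le\Gamma(x,t+\tau;x',t)\le C\tau^{-d/2}e^{-|x-x'|^2/(C\tau)},
\]
where $C=C(d,T,\|B\|_\infty)$. Moreover, let $w\ge0$ solve the heat equation with bounded lower order coefficients on $\R^d\times[t_1-1,t_2]$. Then Harnack's inequality $w(x,t_1)\le Cw(x',t_2)$ holds. Its constant is uniform when the coefficients and $|x-x'|$ are bounded and $t_2-t_1$ stays in a compact subset of $(0,\infty)$.
\end{Lem}

\begin{Lem}[\cite{FS}]\label{Lem-FS}
Let $d=1$, let $\phi$ be any shock profile, and let $V_0-\phi\in L^1\cap L^\infty$. Then $\|S_tV_0-\phi_a\|_1\to0$ as $t\to\infty$, where $a=\int(V_0-\phi)$.
\end{Lem}

Since derivatives are bounded, the convergence in Lemma \ref{Lem-FS} is also uniform. One-dimensional solutions, with flux $f_1$, will be regarded as solutions of \eqref{CL} independent of $y$.

\medskip

For $g\in L^\infty(\R^n)$, let $\|g\|_*=\inf_\varphi\|\varphi*g\|_\infty$, the infimum being over all probability densities. We say that a family $(\varphi_\lambda)$ of probability densities is \emph{spreading} if $\|\varphi_\lambda(\cdot+p)-\varphi_\lambda\|_1\to0$ as $\lambda\to\infty$, for each $p$. In that case $\|\varphi_\lambda*\varphi-\varphi_\lambda\|_1\to0$ for each probability density $\varphi$, and hence
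\begin{equation}\label{star}
\lim_{\lambda\to\infty}\|\varphi_\lambda*g\|_\infty=\|g\|_*.
\end{equation}
Normalized indicators of large cubes are spreading. So $\|\cdot\|_*$ is a seminorm, and $g$ has the uniform mean $c$ if and only if $\|g-c\|_*=0$.

Let $H_t$ be the heat kernel of $\R^{d-1}$. Let $\Xi$ be the diffusion with generator $L$,
\[
d\Xi_t=b_1(\Xi_t)\,dt+\sqrt2\,dW_t,\qquad\text{and put}\quad Y_t=\int_0^t\tilde b(\Xi_s)\,ds.
\]
Its invariant density is $h$. Equation \eqref{lin} is the forward equation of the diffusion with generator $\cA$, so
\begin{equation}\label{K}
K_t=\E\,H_t(\cdot-Y_t),\qquad\text{where $\Xi_0$ has density $h$.}
\end{equation}
Since $|Y_t-Y_{t-T}|\le CT$, the corresponding properties of $H_t$ give
\begin{equation}\label{K2}
(K_t)\ \text{is spreading},\qquad \lim_{t\to\infty}\|K_t-K_{t-T}\|_1=0\quad\text{for each }T.
\end{equation}

\medskip

We now construct the ansatz. Take smooth functions $\vartheta_l,\vartheta_r:\R\to[0,1]$ with $\vartheta_l=1$ on $[3/4,\infty)$, $\vartheta_l=0$ on $(-\infty,2/3]$, and $\vartheta_r(k)=\vartheta_l(1-k)$. For $k\in\R$ define
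\[
P_0(\cdot\,;k)=k+\vartheta_l(k)w_{0l}+\vartheta_r(k)w_{0r},\qquad P(\cdot,t;k)=S_tP_0(\cdot\,;k).
\]
For each $k$ at most one of the two oscillations is present. Thus $P(\cdot\,;k)$ is a periodic solution with average $k$. It equals $u_l$ for $k=1$ and $u_r$ for $k=0$. Fix $M=\|u_0\|_\infty+2$.

\begin{Lem}\label{Lem-P}
The function $P$ is smooth for $t>0$. There is $\alpha>0$ such that, for $|k|\le M$, $t\ge1$ and $j=0,1,2$,
\[
|\p_k^j(P-k)|+|\nabla\p_k^jP|\le Ce^{-\alpha t}.
\]
\end{Lem}

The proof is in Appendix \ref{App}. Choose $T_0\ge1$ so that $|P-k|\le1$ and $P_k\ge1/2$ for $|k|\le M$ and $t\ge T_0$. Then the ansatz
\begin{equation}\label{ansatz}
u(x,t)=P\big(x,t;v(x,t)\big),\qquad t\ge T_0,
\end{equation}
defines a smooth function $v$ with $|v|<M$, with bounded gradient, and with $|u-v|\le Ce^{-\alpha t}$. We insert \eqref{ansatz} into \eqref{CL} and use the equation of $P(\cdot\,;k)$ for fixed $k$. This gives
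\begin{equation}\label{eq-v}
\p_tv+\dv f(v)-\Delta v=\sigma\cdot\nabla v,\qquad
\sigma=f'(v)-f'(u)+\frac{2\nabla P_k+P_{kk}\nabla v}{P_k}.
\end{equation}
By Lemma \ref{Lem-P}, $|\sigma|\le C_1e^{-\alpha t}$. All that is left of the oscillations is therefore a drift which is integrable in time. Put $r(t)=C_1e^{-\alpha t}/\alpha$ and
\[
v_t^+(x)=\max_{|p|\le r(t)}v(x+p,t),\qquad v_t^-(x)=\min_{|p|\le r(t)}v(x+p,t).
\]
Theorem \ref{Thm-main} rests on the next three propositions.

\begin{Prop}\label{Prop-sand}
For $t\ge T\ge T_0$,
\begin{equation}\label{sand}
S_{t-T}v_T^-\le v_t^-\le v(\cdot,t)\le v_t^+\le S_{t-T}v_T^+.
\end{equation}
Moreover, $\int_\R\sup_y|v_T^\pm-\phi|\,dx_1$ is bounded uniformly in $T$, and
\[
\delta(T):=\int_\R\sup_y\,(v_T^+-v_T^-)\,dx_1\to0\quad\text{as }T\to\infty.
\]
\end{Prop}

\begin{Prop}\label{Prop-shift}
Let $m_T(y)=\int_\R\big(v(x_1,y,T)-\phi(x_1)\big)dx_1$ for $T\ge T_0$. Then
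\[
\|m_T-m_0-X_2\|_*\le Ce^{-\alpha T}.
\]
\end{Prop}

\begin{Prop}\label{Prop-loc}
The assertion \eqref{law} holds when $w_{0l}=w_{0r}=0$.
\end{Prop}

The rest of the paper is arranged as follows. In Section \ref{Sec-shock} we first deduce Theorem \ref{Thm-main} from these propositions. They are then proved in Sections \ref{Sec-sand}, \ref{Sec-shift} and \ref{Sec-loc}, and Theorem \ref{Thm-heat} is proved in Section \ref{Sec-heat}. Section \ref{Sec-cyl} contains the proofs of Theorems \ref{Thm-rate} and \ref{Thm-crit}.

\section{Stability of shock profiles in the whole space}\label{Sec-shock}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Fix $T\ge T_0$ and let $m_T^\pm=\int(v_T^\pm-\phi)\,dx_1$. By Proposition \ref{Prop-sand}, Proposition \ref{Prop-loc} applies to the data $v_T^\pm$. Hence
\[
S_{t-T}v_T^\pm-\phi\big(x_1-K_{t-T}*m_T^\pm\big)\to0\quad\text{uniformly as }t\to\infty.
\]
By \eqref{star}, \eqref{K2} and Proposition \ref{Prop-shift},
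\[
\lim_{t\to\infty}\|K_{t-T}*m_T^\pm-X(\cdot,t)\|_\infty=\|m_T^\pm-m_0-X_2\|_*\le\delta(T)+Ce^{-\alpha T}.
\]
Together with \eqref{sand} and $|u-v|\le Ce^{-\alpha t}$, this bounds the upper limit in \eqref{law} by $C(\delta(T)+e^{-\alpha T})$. Letting $T\to\infty$ proves \eqref{law}.

If $m_0$ has a uniform mean, \eqref{star} gives $K_t*m_0\to\langle m_0\rangle$ uniformly, and \eqref{conv} follows. Conversely, suppose that $\|u(\cdot,t_n)-\phi_{a_n}\|_\infty\to0$ for some $t_n\to\infty$. Since $X$ is bounded and $\phi'<0$, \eqref{law} yields $\|X(\cdot,t_n)-a_n\|_\infty\to0$. Along a subsequence, $K_{t_n}*m_0$ then tends uniformly to a constant $c$. By \eqref{star}, $\|m_0-c\|_*=0$.
\end{proof}

\subsection{Removal of the oscillations}\label{Sec-sand}

We prove Proposition \ref{Prop-sand}. Taking suprema over balls of variable radius is a familiar device in the theory of viscosity solutions and free boundaries. Here the radius shrinks just fast enough to absorb $\sigma$.

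\emph{Step 1.} Let $U=S_{t-T}v_T^+$ and $g(x,q,t)=v(x+r(t)q,t)-U(x,t)$ for $|q|\le1$. As $v_T^+$ is Lipschitz, $g$ is bounded and continuous for $t\ge T$, and $g\le0$ at $t=T$. By \eqref{eq-v},
\[
\p_tg+f'(U)\cdot\nabla g-\Delta g=(r'q+\sigma)\cdot\nabla v-\big(f'(v)-f'(U)\big)\cdot\nabla v.
\]
Suppose that $g-\e e^{\lambda t}\sqrt{1+|x|^2}$ vanishes for a first time, at some point $(x,q,t)$. Then $q$ maximizes $v(x+r(t)q,t)$ on the unit ball, so $q\cdot\nabla v=|\nabla v|$. Since $r'\le-|\sigma|$, the right side is at most $Cg$ at this point. The left side is at least $(\lambda-C)g$, and $g>0$. This is impossible for a large $\lambda$ independent of $\e$. Letting $\e\to0$ gives $v_t^+\le U$. The lower bound in \eqref{sand} is proved in the same way.

\emph{Step 2.} Let $\tilde R=e^{-|\cdot|}*(R+h)$. Then $\tilde R\in L^1\cap L^\infty$, $|\tilde R'|\le\tilde R$ and $h\le C\tilde R$. The functions $\vartheta_l(\phi)-\one_{\{x_1<0\}}$ and $\vartheta_r(\phi)-\one_{\{x_1>0\}}$ have compact support, and $P_0$ is Lipschitz in $k$. Hence, for fixed $x_1$ and almost all $x'$,
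\[
|u_0(x')-P_0(x';\phi(x_1))|\le R(x_1')+Ch(x_1')+C|\phi(x_1')-\phi(x_1)|.
\]
Apply Lemma \ref{Lem-Ar} to the difference of the solutions $u$ and $P(\cdot\,;\phi(x_1))$, and evaluate at $(x,T_0)$. We get $|u(x,T_0)-P(x,T_0;\phi(x_1))|\le C\tilde R(x_1)$. As $P_k\ge1/2$, it follows that $|v(\cdot,T_0)-\phi|\le C\tilde R$, and then that $|v_{T_0}^\pm-\phi|\le C_2\tilde R$.

Let $V^\pm(t)=S_{t-T_0}(\phi\pm C_2\tilde R)$. By Step 1, $V^-(T)\le v_T^-\le v_T^+\le V^+(T)$. By Lemma \ref{Lem-FS}, $V^\pm(T)-\phi$ is bounded and convergent in $L^1(\R)$. This gives the uniform bound, and also
\[
\delta(T)\le\int_\R\min\big\{Cr(T),\,V^+(T)-V^-(T)\big\}\,dx_1\to0.
\]
Proposition \ref{Prop-sand} is proved.

\subsection{The shift}\label{Sec-shift}

We prove Proposition \ref{Prop-shift}. Let $\vartheta\in C_c^\infty(\R)$ be even, nonincreasing on $[0,\infty)$, and equal to $1$ on $[-1,1]$. Let $\varphi_N$ be the dilation to scale $N^2$ of a fixed probability density in $C_c^\infty(\R^{d-1})$. Set
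\[
\Theta(x)=\vartheta(x_1/N)\,\varphi_N(y_0-y).
\]
Below, $T$ is fixed and $o(1)$ refers to $N\to\infty$, uniformly in $y_0$. We have $\|\nabla_y\Theta\|_1+\|\Delta\Theta\|_1=O(1/N)$. The functions $\p_1\Theta\,\one_{\{x_1<0\}}$ and $-\p_1\Theta\,\one_{\{x_1>0\}}$ form spreading families of probability densities on $\R^d$, supported in $\{|x_1|\ge N\}$.

For each $t>0$, Lemma \ref{Lem-Ar} shows that $u-u_l\to0$ as $x_1\to-\infty$ and $u-u_r\to0$ as $x_1\to+\infty$, uniformly in $y$. Testing \eqref{CL} with $\Theta$, and using \eqref{star} and dominated convergence in $t$, we obtain
\begin{equation}\label{s1}
\int\Theta\,\big(u(\cdot,T)-u_0\big)\,dx=\int_0^T\big(\langle f_1(u_l)\rangle-\langle f_1(u_r)\rangle\big)dt+o(1).
\end{equation}
Since $\nabla\Psi_l$ has zero average,
\[
\int_{x_1<0}\Theta\,w_{0l}\,dx=\int\Theta(0,y)\,\p_1\Psi_l(0,y)\,dy-\int_{x_1<0}\nabla\Theta\cdot\nabla\Psi_l\,dx=\langle\p_1\Psi_l(0,\cdot)\rangle+o(1).
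\]
The same holds on the right half-space with the opposite sign. Therefore
\begin{equation}\label{s2}
\int\Theta\,(u_0-\phi)\,dx=\varphi_N*m_0(y_0)+\langle\p_1\Psi_l(0,\cdot)\rangle-\langle\p_1\Psi_r(0,\cdot)\rangle+o(1).
\end{equation}

At time $T$ we have $u-v=\tilde P(x;v)$, where $\tilde P(x;k)=P(x,T;k)-k$. The function $\tilde P(\cdot\,;k)$ is periodic with zero average, and it vanishes for $k\in[1/3,2/3]$. Thus $\tilde P=\dv_x\Pi$ with $\Pi=\nabla\Delta^{-1}\tilde P$, and $|\Pi|+|\Pi_k|\le Ce^{-\alpha T}$ by Lemma \ref{Lem-P}. Consequently
\[
u-v=\big(\tilde P(x;v)-\tilde P(x;\phi)\big)+\dv\big[\Pi(x;\phi(x_1))\big]+h(x_1)\,\p_k\Pi_1(x;\phi).
\]
The first term is bounded by $Ce^{-\alpha T}|v-\phi|$. By Proposition \ref{Prop-sand} and $\|\nabla\Theta\|_1\le C$, we conclude that
\begin{equation}\label{s3}
\int\Theta\,\big(u(\cdot,T)-\phi\big)\,dx=\varphi_N*m_T(y_0)+O(e^{-\alpha T})+o(1).
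\end{equation}
Proposition \ref{Prop-shift} follows from \eqref{s1}--\eqref{s3} and \eqref{star}.

\subsection{Motion of the front}\label{Sec-loc}

We now prove Proposition \ref{Prop-loc}. For $d=1$ it is Lemma \ref{Lem-FS}, so let $d\ge2$. Throughout this subsection $|u_0-\phi|\le R(x_1)$, and
\[
V^\pm(t)=S_t(\phi\pm R),\qquad a_0=\int_\R R,\qquad A=a_0+1,\qquad m(y,t)=\int_\R(u-\phi)\,dx_1.
\]
Then $V^-\le u\le V^+$, $|m|\le a_0$, and $V^\pm(t)-\phi_{\pm a_0}\to0$ in $L^1\cap L^\infty$. For any solution $u$, define its \emph{local shift} $z$ on the set $\{0<u<1\}$ by
\begin{equation}\label{z}
u=\phi(x_1-z),\qquad\text{so that}\quad\nabla u=-h(x_1-z)\,(e_1-\nabla z).
\end{equation}

\subsubsection{Local flatness}

\begin{Lem}\label{Lem-grad}
If $t_0\ge2$ and $\phi_{-A}\le u\le\phi_A$ on $\{|x-x^0|\le1\}\times[t_0-1,t_0]$, then $|\nabla z(x^0,t_0)|\le C$, with $C$ independent of $(x^0,t_0)$.
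\end{Lem}

\begin{proof}
The function $w=u-\phi$ solves \eqref{diff}, whose coefficients have bounded derivatives. By \eqref{h}, $|w|\le Ch(x_1^0)$ on the given cylinder. The interior gradient estimate gives $|\nabla u(x^0,t_0)|\le Ch(x_1^0)$. Now use \eqref{z}, \eqref{h} and $|z|\le A$.
\end{proof}

The next lemma is proved by sliding, as Berestycki--Hamel \cite{BH} did for bistable fronts. We slide $\phi^{-1}(U)$ instead of $U$, so that the end states need no separate treatment.

\begin{Lem}\label{Lem-Liou}
Let $U$ be a solution on $\R^d\times\R$ with $\phi_{-A}\le U\le\phi_A$. Then $U=\phi_a$ for some constant $a$.
\end{Lem}

\begin{proof}
The function $\psi=\phi^{-1}(U)$ satisfies $|\psi-x_1|\le A$, has bounded gradient by Lemma \ref{Lem-grad}, and solves
\[
\p_t\psi+b(\psi)\cdot\nabla\psi=\Delta\psi+b_1(\psi)|\nabla\psi|^2.
\]
Fix $y_0\in\R^{d-1}$ and $\tau>0$. For $p=(x_1,y,t)$ put $g_\lambda(p)=\psi(p+(\lambda,y_0,\tau))-\psi(p)$. Then $g_\lambda\ge\lambda-2A$, and $g_\lambda$ solves a heat equation with bounded lower order coefficients.

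Let $\lambda_*=\inf\{\lambda\ge0:g_\lambda\ge0\}$, and suppose that $\lambda_*>0$. Since $\nabla\psi$ is bounded, $\inf g_{\lambda_*}=0$. Take $p_n$ with $g_{\lambda_*}(p_n)\to0$, and write $p_*=(\lambda_*,y_0,\tau)$. Harnack's inequality gives $g_{\lambda_*}(p_n-jp_*)\to0$ for each $j\ge1$. Therefore, for each $J$,
\[
J\lambda_*-2A\le\psi(p_n)-\psi(p_n-Jp_*)=\sum_{j=1}^Jg_{\lambda_*}(p_n-jp_*)\to0.
\]
This is false for large $J$. Hence $\lambda_*=0$ and $g_0\ge0$. The same argument for $-g_\lambda$, $\lambda\le0$, gives $g_0\le0$. As $y_0$ and $\tau$ are arbitrary, $U$ depends only on $x_1$. Then $U'-f_1(U)$ is a constant, which vanishes because $U\to0$ at $+\infty$.
\end{proof}

\begin{Lem}\label{Lem-flat}
As $t\to\infty$, for every $\ell>0$,
\[
\sup_x|u(x,t)-\phi(x_1-m(y,t))|\to0,\qquad\sup_{|y-y'|\le\ell}|m(y,t)-m(y',t)|\to0.
\]
\end{Lem}

\begin{proof}
Take any $y_n$ and $t_n\to\infty$. A subsequence of $u(x_1,y+y_n,t+t_n)$ converges locally uniformly to an entire solution between $\phi_{-a_0}$ and $\phi_{a_0}$. By Lemma \ref{Lem-Liou} the limit is some $\phi_a$. The bounds $V^\pm$ control the tails in $x_1$. So $u(\cdot,y+y_n,t_n)-\phi_a\to0$ in $L^1(\R)\cap L^\infty(\R)$, and $m(y+y_n,t_n)\to a$, locally uniformly in $y$. Both assertions follow.
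\end{proof}

\subsubsection{A kinetic identity}

Let $u$ be any bounded smooth solution, in any dimension. Put
\[
\chi(\xi,y,a,t)=\one_{\{u(\xi+a,y,t)>\phi(\xi)\}}-\one_{\{a<0\}},\qquad I[G]=\iiint h(\xi)\,G\chi\,da\,d\xi\,dy.
\]
For a function $G(\xi,y,a,t)$ we write $\widehat G(x,t)=G(x_1-z,y,z,t)$ where $0<u<1$, and $\widehat G=0$ elsewhere.

\begin{Lem}\label{Lem-kin}
If $G$ is smooth and has compact support in $(\xi,y,a)$, then
\begin{align}
\frac d{dt}I[G]&=I[\p_tG+\cA G]-\int\widehat h\,\big(\widehat{G_a}-\widehat{G_\xi}\big)\,|\nabla z|^2\,dx,\label{kin1}\\
I\big[h^{-1}\p_\xi(hG)\big]&=-\int\widehat h\,\widehat G\,\p_1z\,dx.\label{kin2}
\end{align}
\end{Lem}

\begin{proof}
Since $\iint h\cA G\,d\xi\,dy=0$ and $\int\p_\xi(hG)\,d\xi=0$, we may omit the term $\one_{\{a<0\}}$ from $\chi$. Change variables to $k=\phi(\xi)$ and $x_1=\xi+a$. Then
\[
dk\,dx_1=h\,d\xi\,da,\qquad \p_{x_1}=\p_a,\qquad\p_k=h^{-1}(\p_a-\p_\xi),
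\]
and $I[G]=\int\!\int_0^uG\,dk\,dx$, where $G$ is extended by zero for $k\notin(0,1)$. For any test function $Q$, integration in $x_1$ and in $k$ gives, respectively,
\begin{equation}\label{parts}
I[Q_a]=-\int\widehat Q\,\p_1u\,dx,\qquad I[Q_a-Q_\xi-b_1Q]=I[\p_k(hQ)]=\int\widehat h\,\widehat Q\,dx.
\end{equation}
Subtracting these, and using $\p_1u+\widehat h=\widehat h\,\p_1z$, proves \eqref{kin2}.

Now let $Q=G_a-G_\xi$. Multiplying \eqref{CL} by $\widehat G$ and integrating by parts, we find
\[
\frac d{dt}I[G]=I\big[\p_tG+b_1G_a+\tilde b\cdot\nabla_yG+G_{aa}+\Delta_yG\big]-\int\widehat{h^{-1}Q}\;|\nabla u|^2\,dx.
\]
By \eqref{z}, $|\nabla u|^2=\widehat h^2|\nabla z|^2-2\widehat h\,\p_1u-\widehat h^2$. Hence, by \eqref{parts}, the last term with its sign equals
\[
-\int\widehat h\,\widehat Q\,|\nabla z|^2dx-I[Q_a+Q_\xi+b_1Q].
\]
Finally $Q_a+Q_\xi+b_1Q=G_{aa}+b_1G_a-LG$, and \eqref{kin1} follows.
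\end{proof}

\subsubsection{Two auxiliary functions}

The first is a solution of the adjoint of \eqref{lin} which varies slowly in $\xi$ for all time.

\begin{Lem}\label{Lem-zeta}
For each $\eta\in(0,1)$ there is a positive even probability density $\varphi$ on $\R^{d-1}$ such that the bounded solution of $\p_\tau\zeta_0=\cA\zeta_0$, $\zeta_0(\xi,y,0)=\varphi(y)$, satisfies
\[
\int\zeta_0\,dy=1,\qquad|\p_\xi\zeta_0|\le\eta\zeta_0,\qquad|\p_\tau\zeta_0|+|\nabla_y\zeta_0|+|\Delta_y\zeta_0|+|\p_\xi^2\zeta_0|\le C\zeta_0
\]
for all $\tau\ge0$.
\end{Lem}

\begin{proof}
Take $\varphi=c_\e\exp(-\sqrt{1+\e^2|y|^2})$. We have
\begin{equation}\label{zeta}
\zeta_0(\xi,y,\tau)=\E\big[(\varphi*H_\tau)(y+Y_\tau)\,\big|\,\Xi_0=\xi\big],
\end{equation}
so $\int\zeta_0\,dy=1$. The functions $\p_\tau\zeta_0$, $\nabla_y\zeta_0$ and $\Delta_y\zeta_0$ solve the same equation as $\zeta_0$, with data bounded by $C\e\varphi$. They are therefore bounded by $C\e\zeta_0$, and so is $L\zeta_0$. It remains to prove the following.

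\emph{Claim.} If $\e$ is small enough, every bounded $g>0$ with $|Lg|\le\e g$ on $\R$ satisfies $|g'|\le\eta g$.

Otherwise there are $\e_n\to0$, such functions $g_n$, and points $\xi_n$, for which $p_n=g_n'/g_n$ satisfies
\[
|p_n'+p_n^2+b_1p_n|\le\e_n,\qquad|p_n(\xi_n)|>\eta.
\]
Since $p_n$ does not blow up in either direction, $|p_n|\le\|b_1\|_\infty+2$. Along a subsequence, $p_n(\xi_n+\cdot)$ tends to a bounded solution of $p'+p^2+b_\infty p=0$ with $|p(0)|\ge\eta$. Here $b_\infty$ is a translate of $b_1$ or one of the constants $b_1(\pm\infty)$. The positive function $g=\exp\int p$ solves $g''+b_\infty g'=0$, with $g'(0)\ne0$.

If $b_\infty$ is zero or a translate of $b_1$, then $g'$ is constant or a multiple of a translate of $1/h$. Thus $\inf|g'|>0$, contrary to $g>0$. So $b_\infty$ is a nonzero constant. By symmetry we may assume that $\xi_n\to+\infty$ and $b_\infty=f_1'(0)=-\lambda<0$. Bounded solutions of $p'=p(\lambda-p)$ are nonnegative, so $p(0)\ge\eta$. Let $\eta'=\frac12\min\{\eta,\lambda\}$. For large $n$ we have $p_n(\xi_n)>\eta'$, and $p_n'>0$ at every $\xi\ge\xi_n$ where $p_n=\eta'$. Hence $p_n\ge\eta'$ on $[\xi_n,\infty)$, which contradicts the boundedness of $g_n$.
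\end{proof}

Since $R$ is only integrable, $u$ need not lie between two translates of $\phi$ at any finite time. The second auxiliary function cuts off the region where it does not, at a cost which is integrable in time.

\begin{Lem}\label{Lem-cut}
There are $T_2\ge3$ and a smooth $\kappa:\R\times[T_2,\infty)\to[0,1]$, with bounded derivatives, such that:
\begin{enumerate}
\item[(a)] if $(\xi,t)\in\supp\kappa$, then $\phi_{-A}\le u\le\phi_A$ on $\{|x_1-\xi|\le A+2\}\times[t-1,t]$;
\item[(b)] $\int h\,(1-\kappa^2)\,d\xi\to0$ as $t\to\infty$;
\item[(c)] the function
\[
\omega(t)=\int h(\xi)\Big(\big|(\p_t-L)\kappa^2\big|+\sup_{|a|\le A}\kappa_\xi^2(\xi+a,t)\Big)d\xi
\]
is integrable on $[T_2,\infty)$.
\end{enumerate}
\end{Lem}

\begin{proof}
We begin with the upper bound in (a).

\emph{Step 1. A one-dimensional barrier.} For $T_1\ge1$ let
\[
V(t)=S_{t-T_1}\max\{V^+(T_1),\phi_{a_0}\}.
\]
Then $V\ge u$ and $V\ge\phi_{a_0}$. By Lemma \ref{Lem-FS}, $V(t)\to\phi_{a_0+\delta_1}$, where $\delta_1=\int(V^+(T_1)-\phi_{a_0})_+$ tends to zero as $T_1\to\infty$.

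Let $t\ge T_1+3$, and suppose that
\begin{equation}\label{bad}
u(x^0,t')>\phi_A(x_1^0)\quad\text{for some $x^0$ and some }t'\in[t-1,t].
\end{equation}
Then $(V-\phi_{a_0})(x_1^0,t')\ge h(x_1^0)/C$. Harnack's inequality and \eqref{h} give a constant $c\in(0,1/2)$, independent of $T_1$, $x^0$ and $t$, such that
\begin{equation}\label{har}
V>\phi_{a_0+2c}\quad\text{on }[x_1^0-1,x_1^0+1]\times[t+1,t+2].
\end{equation}
We fix $T_1$ so large that $\delta_1<c$.

\emph{Step 2. Its dissipation.} In Steps 2 and 3, $z$ and $\chi$ refer to the one-dimensional solution $V$. We claim that
\begin{equation}\label{diss}
\cD(t):=\int_{\{|z|<A\}}\widehat h\,z_x^2\,dx\quad\text{is integrable on }[T_1+1,\infty).
\end{equation}
Let $Z(x,k)$ be the truncation of $x-\phi^{-1}(k)$ to $[-A,A]$, extended by $A$ for $k\ge1$ and by $-A$ for $k\le0$. It is locally Lipschitz, and $0\le\int_\phi^VZ\,dk\le A|V-\phi|$. Multiply $V_t=(V_x-f_1(V))_x$ by $Z(x,V)\,\vartheta(x/n)$, with $\vartheta$ as in Section \ref{Sec-shift}. The function $V_x-f_1(V)$ is bounded, tends to zero as $|x|\to\infty$, and equals $\widehat hz_x$ where $0<V<1$. Integrating and letting $n\to\infty$, we get $\int_{T_1+1}^\infty\cD\,dt\le A\|V(T_1+1)-\phi\|_1$. This proves \eqref{diss}.

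\emph{Step 3. An approximate solution of the linear equation.} Take smooth probability densities $\gamma_0$ and $\gamma_1$, compactly supported in $(1,2)$ and in $(a_0+c,a_0+2c)$ respectively. Put
\[
q(\xi,t)=\iint\gamma_0(\tau)\gamma_1(a)\,\chi(\xi,a,t+\tau)\,da\,d\tau\in[0,1].
\]
Since $\delta_1<c$, we have $q(\xi,t)\to0$ as $t\to\infty$ for each $\xi$. By \eqref{har},
\begin{equation}\label{q1}
\eqref{bad}\quad\Longrightarrow\quad q(\cdot,t)=1\ \text{ on }[x_1^0-a_0-1,\,x_1^0-a_0].
\end{equation}
Let $(\cdot,\cdot)_h$ be the inner product of $L^2(h\,d\xi)$. Identity \eqref{kin1} with $G=\gamma_1(a)g(\xi)$ gives
\begin{equation}\label{q2}
\big|(\p_tq,g)_h-(q,Lg)_h\big|\le C\big(\|g\|_\infty+\|g'\|_\infty\big)\int_{t+1}^{t+2}\cD(s)\,ds.
\end{equation}
This holds for $g\in C_c^\infty$. By truncation and dominated convergence, it holds for all smooth $g$ with $g,g',g''$ bounded.

\emph{Step 4. Smoothing.} The Markov semigroup $e^{\tau L}$ is self-adjoint on $L^2(h\,d\xi)$, and it maps $L^\infty$ boundedly into $C_b^n$ for $\tau>0$ and every $n$. Let $\pi_j(\cdot,t)=e^{jL}q(\cdot,t)$ for $j=1,2$. These functions are smooth, have bounded derivatives, and take values in $[0,1]$. Use \eqref{q2} with $e^{jL}g$ in place of $g$, and take the supremum over $g\in C_c^\infty$ with $|g|\le1$. By \eqref{diss},
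\begin{equation}\label{pi1}
\iint h\,|(\p_t-L)\pi_j|\,d\xi\,dt<\infty,\qquad j=1,2,
\end{equation}
where time integrals are over $[T_1+3,\infty)$. Multiplying $(\p_t-L)\pi_1$ by $h\pi_1$, we deduce that $\iint h(\p_\xi\pi_1)^2<\infty$. As $\pi_2=e^L\pi_1$, the spectral theorem gives
\[
\int h\big((\p_\xi\pi_2)^2+(L\pi_2)^2\big)d\xi\le C\int h(\p_\xi\pi_1)^2d\xi.
\]
Since $b_1$ is bounded, the Sobolev inequality on intervals and \eqref{h} now yield
\begin{equation}\label{pi2}
\iint h(\xi)\sup_{|a|\le A}(\p_\xi\pi_2)^2(\xi+a,t)\,d\xi\,dt<\infty.
\end{equation}

Write $\pi^+=\pi_2$. Then $\int h\pi^+d\xi=\int hq\,d\xi\to0$. By \eqref{q1} and the lower bound in Lemma \ref{Lem-Ar}, there is $c_0>0$ such that \eqref{bad} implies $\pi^+(\xi,t)\ge c_0$ whenever $|\xi-x_1^0|\le A+2$.

The same construction, with the barrier issued from $\min\{V^-(T_1),\phi_{-a_0}\}$ and with $-\chi$ and $\gamma_1(-a)$, gives a function $\pi^-$ which detects the points where $u<\phi_{-A}$. We may take the same $c_0$ for both. Let $\kappa_0:[0,\infty)\to[0,1]$ be smooth, with $\kappa_0(0)=1$ and $\kappa_0=0$ on $[c_0/2,\infty)$. Then $\kappa=\kappa_0(\pi^++\pi^-)$ satisfies (a) and (b). Property (c) follows from the chain rule, \eqref{pi1} and \eqref{pi2}.
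\end{proof}

\subsubsection{Proof of Proposition \ref{Prop-loc}}

Let $\eta>0$ be small, and take $\varphi$ and $\zeta_0$ from Lemma \ref{Lem-zeta}. For $t>T\ge T_2$ and $y_0\in\R^{d-1}$, put
\[
\zeta(\xi,y,s)=\zeta_0(\xi,y-y_0,t-s),\qquad T\le s\le t.
\]
The constants below do not depend on $\eta$, $T$, $t$ or $y_0$. For $j=0,1$, choose $\theta_j\in C_c^\infty(-A-1,A+1)$ with $\theta_j(a)=a^j$ on $[-A,A]$. Set
\[
G_j=\theta_j(a)\kappa^2\zeta,\qquad I_j(s)=I[G_j](s),\qquad
\cE(s)=\int_{\{|z|\le A\}}\widehat h\,\widehat\zeta\,\widehat\kappa^2\,|\nabla z|^2dx,
\]
where $z$ and $\chi$ again refer to $u$. Since $\int\zeta\,dy=1$, we have $|I_j|\le C$.

Consider a point where $|z|\le A+1$ and $(x_1-z,s)\in\supp\kappa$. By Lemmas \ref{Lem-cut}(a) and \ref{Lem-grad}, at such a point
\begin{equation}\label{good}
|z|\le A,\qquad|\nabla z|\le C.
\end{equation}
No other points contribute to the $x$-integrals in Lemma \ref{Lem-kin}. Also $\zeta\le e^{C(t-s)}\varphi(y-y_0)$. By truncation in $(\xi,y)$ and dominated convergence, Lemma \ref{Lem-kin} therefore applies to the test functions below.

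As $\p_s\zeta+\cA\zeta=0$, we have
\begin{align*}
\p_sG_j+\cA G_j&=\theta_j\zeta\,(\p_s-L)\kappa^2+h^{-1}\p_\xi\big(4h\,\theta_j\zeta\kappa\kappa_\xi\big),\\
\p_aG_j-\p_\xi G_j&=\theta_j'\kappa^2\zeta-\theta_j\kappa^2\zeta_\xi-2\theta_j\zeta\kappa\kappa_\xi.
\end{align*}
We insert these five terms into \eqref{kin1}. The first contributes at most $C\omega(s)$ in absolute value, because $\kappa$ does not depend on $y$ and $\int\zeta\,dy=1$. The third contributes exactly $-j\cE$. The fourth contributes at most $C\eta\cE$. By \eqref{kin2} and \eqref{good}, the second and the fifth contribute at most
\[
C\int_{\{|z|\le A\}}\widehat h\,\widehat\zeta\,\widehat\kappa\,|\widehat{\kappa_\xi}|\,|\nabla z|\,dx
\le C\cE^{1/2}\Big(\int_{\{|z|\le A\}}\widehat h\,\widehat\zeta\,\widehat{\kappa_\xi}^2dx\Big)^{1/2}\le C(\cE\omega)^{1/2}.
\]
In the last step we used $\widehat h\,\widehat\zeta\le Ch(x_1)\zeta(x_1,y,s)$, which follows from \eqref{h} and $|\zeta_\xi|\le\zeta$. Altogether,
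\begin{equation}\label{key}
\Big|\frac{dI_j}{ds}+j\,\cE\Big|\le C\big(\eta\,\cE+\eta^{-1}\omega\big),\qquad j=0,1.
\end{equation}
Take $T$ so large that $\int_T^\infty\omega\le\eta^2$. For small $\eta$, the case $j=1$ gives $\int_T^t\cE\,ds\le C$. The case $j=0$ then gives
\begin{equation}\label{I0}
|I_0(t)-I_0(T)|\le C\eta.
\end{equation}

It remains to identify $I_0$. By Lemma \ref{Lem-flat} and $|m|\le a_0$, for each $\xi$,
\[
\sup_y\Big|\int\theta_0(a)\chi(\xi,y,a,s)\,da-m(y,s)\Big|\to0\quad\text{as }s\to\infty.
\]
We combine this with Lemma \ref{Lem-cut}(b), $\int\zeta\,dy=1$ and dominated convergence in $\xi$. For large $T$ and all $s\in[T,t]$, we find that $I_0(s)$ differs by at most $\eta$ from
\[
\iint h(\xi)\,\zeta(\xi,y,s)\,m(y,s)\,d\xi\,dy=\big(\varphi*K_{t-s}*m(\cdot,s)\big)(y_0).
\]
The equality comes from \eqref{K} and \eqref{zeta}, with $K_0=\delta_0$. Hence \eqref{I0} implies
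\[
\|\varphi*m(\cdot,t)-\varphi*K_{t-T}*m(\cdot,T)\|_\infty\le C\eta\qquad\text{for all }t>T.
\]
Now let $t\to\infty$. By Lemma \ref{Lem-flat}, $\varphi*m(\cdot,t)-m(\cdot,t)\to0$ uniformly. By \eqref{K2}, $\|\varphi*K_{t-T}-K_t\|_1\to0$. Using \eqref{star}, we obtain
\[
\limsup_{t\to\infty}\|m(\cdot,t)-K_t*m_0\|_\infty\le C\eta+\|m(\cdot,T)-m_0\|_*.
\]
In the present case $v=u$ and $X_2=0$, so the last term tends to zero as $T\to\infty$ by Proposition \ref{Prop-shift}. Since $\eta$ is arbitrary, Lemma \ref{Lem-flat} gives \eqref{law}. This completes the proof of Proposition \ref{Prop-loc}.

\subsection{The effective heat equation}\label{Sec-heat}

We prove Theorem \ref{Thm-heat} by the classical martingale method for additive functionals. Let $\Phi:\R\to\R^{d-1}$ be a primitive of $\gamma:=F(\phi)/f_1(\phi)$. Since $h\gamma=-F(\phi)$, we have $L\Phi=\tilde b$. It\^o's formula gives
\[
Y_t=\Phi(\Xi_t)-\Phi(\Xi_0)-\sqrt2\int_0^t\gamma(\Xi_s)\,dW_s.
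\]
When $\Xi_0$ has density $h$, the process $\Xi$ is stationary and ergodic. So the first two terms are $o(\sqrt t)$ in probability, and almost surely
\[
\frac1t\int_0^t\gamma\otimes\gamma(\Xi_s)\,ds\to\int h\,\gamma\otimes\gamma\,d\xi=D-I.
\]
By the martingale central limit theorem \cite[Chapter 7, Theorem 1.4]{EK}, $Y_t/\sqrt t$ converges in law to a centered Gaussian with covariance $2(D-I)$. By \eqref{K},
\[
t^{(d-1)/2}K_t(\sqrt t\,y)=\E\,H_1\big(y-Y_t/\sqrt t\big).
\]
These probability densities thus converge pointwise, and hence in $L^1$, to the centered Gaussian density with covariance $2D$. In other words, the $L^1$ distance from $K_t$ to the fundamental solution of $\p_t-\dv_y(D\nabla_y)$ tends to zero. As $m_0$ is bounded, Theorem \ref{Thm-heat} follows from \eqref{law}.

\section{Stability of shock profiles on cylinders}\label{Sec-cyl}

For a transversally periodic function $g$, let $g^\flat$ be its average in $y$. We first show that every bounded solution on a cylinder becomes one-dimensional exponentially fast. For small perturbations of weak shocks this is known from energy estimates, see \cite{LWX}. Here we use Doeblin's argument for Markov kernels.

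\begin{Lem}\label{Lem-cyl}
If $u_0\in L^\infty$ is transversally periodic, then $\|u-u^\flat\|_\infty\le Ce^{-\mu_0t}$ for some $\mu_0>0$. Consequently,
\begin{equation}\label{flat}
\p_tu^\flat+\p_1\big(f_1(u^\flat)+\mathcal R\big)=\p_1^2u^\flat,\qquad \mathcal R:=f_1(u)^\flat-f_1(u^\flat)=O(e^{-\mu_0t}).
\end{equation}
\end{Lem}

\begin{proof}
Give the transverse torus the measure $1$. For any $y_0$, the function $w=u(x_1,y+y_0,t)-u(x,t)$ solves \eqref{diff} on the cylinder, and $w^\flat=0$. Let $\Gamma(x,x')$ be the kernel which carries $w(\cdot,t)$ to $w(\cdot,t+1)$. Periodizing Lemma \ref{Lem-Ar}, we have
\[
\int\Gamma\,dx=1,\qquad c\one_{\{|x_1-x_1'|\le1\}}\le\Gamma\le Ce^{-|x_1-x_1'|^2/C},
\]
uniformly in $t$ and $y_0$. As $w^\flat=0$, we may replace $\Gamma$ by $\tilde\Gamma=\Gamma-c\one_{\{|x_1-x_1'|\le1\}}\ge0$. This kernel has mass $1-2c$, so $\int\tilde\Gamma e^{\lambda|x_1-x_1'|}dx\le1-c$ for a small $\lambda>0$. Hence, for every $a\in\R$, the quantity $\int e^{-\lambda|x_1-a|}|w|\,dx$ is reduced by the factor $1-c$ in each unit of time. Since $\nabla w$ is bounded for $t\ge1$, $\|w\|_\infty$ decays exponentially. Averaging in $y_0$ gives the lemma.
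\end{proof}

For functions of one space variable we now write $x$ instead of $x_1$.

\subsection{The exponential rate}

We prove \eqref{exp}. Decrease $\beta$ so that $\phi$ approaches its end states at least like $e^{-\beta|x_1|}$. Iterating Lemma \ref{Lem-Ar} over unit time intervals gives
\begin{equation}\label{far}
|u-u_l|\le Ce^{Ct+\beta x_1},\qquad|u-u_r|\le Ce^{Ct-\beta x_1}.
\end{equation}
So there is $\Lambda>0$ such that, for each fixed $a$, $u-\phi_a$ is exponentially small in $t$ on $\{|x_1|\ge\Lambda t-1\}$. By interpolation, so is $\p_xu^\flat$ at $x=\pm\Lambda t$. Put
\[
E(x,t)=\int_{-\Lambda t}^x(u^\flat-\phi_a)\,dx',\qquad B_1=B_1(u^\flat,\phi_a).
\]
By \eqref{flat}, there is $\mu_1>0$ such that for $t\ge1$,
\[
|E_t+B_1E_x-E_{xx}|\le Ce^{-\mu_1t},\qquad\Big|\frac d{dt}E(\Lambda t,t)\Big|\le Ce^{-\mu_1t}.
\]
Thus $E(\Lambda t,t)$ has a limit, which by \eqref{h} equals a constant minus $a$. Choose $a$ so that this limit is zero. Then $|E(\pm\Lambda t,t)|\le Ce^{-\mu_1t}$.

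By \eqref{law} and the Lax inequalities, there are $c,N,T>0$ such that, for $t\ge T$, $B_1\ge c$ on $\{x\le-N\}$ and $B_1\le-c$ on $\{x\ge N\}$. We use the barrier of \cite{IO}, as in \cite{XYY}. Let $\theta$ be an even convex $C^2$ function which equals $\cosh\lambda x$ on $[-N,N]$, with $\lambda>\|B_1\|_\infty$, and is affine for large $x$. Then $\theta''-B_1\theta'\ge c_1>0$ for $t\ge T$. For small $\e>0$, the function $Z=\exp(-\e\theta(x)-\e c_1t/4)$ satisfies
\[
Z_t+B_1Z_x-Z_{xx}=\e\Big(\theta''-B_1\theta'-\e\theta'^2-\frac{c_1}4\Big)Z\ge\frac{\e c_1}4Z,
\]
and $Z\ge C^{-1}e^{-\mu_1t}$ on $\{|x|\le\Lambda t\}$. The maximum principle gives $|E|\le CZ$ on $\{|x|\le\Lambda t,\ t\ge T\}$. Since $E_{xx}$ is bounded, $E_x=u^\flat-\phi_a$ decays exponentially there too. With Lemma \ref{Lem-cyl} we get $\|u-\phi_a\|_\infty\le Ce^{-\mu t}$. Finally $a=X_\infty$ by Theorem \ref{Thm-main}.

\subsection{Examples of slower convergence}

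We prove assertions (1) and (2) of Theorem \ref{Thm-rate}.

(1) By symmetry we may assume $f_1'(0)=0$. Then $h'/h\to0$ at $+\infty$, so $\log h(\xi)=o(\xi)$. Let $\rho\in C_c^\infty(\R)$ have integral $1$, so that $X_\infty=1$. As in \eqref{far}, $|u-\phi|\le Ce^{Ct-x_1}$. At $x_1=\Lambda t$ this gives
\[
|u-\phi_1|\ge h(\Lambda t)/C-Ce^{(C-\Lambda)t}.
\]
For large $\Lambda$ the right side is not exponentially small.

(2) Let $d=2$ and $F=0$. Choose $f_1$ with a Lax shock and with $f_1(k)=k-1$ near $k=1$. Let $\lambda_j\in(0,1)$ be the fractional part of $j\sqrt2$. These numbers are distinct, and $\inf_j\lambda_j=0$. Set
\[
w(x,t)=\e\,\mathrm{Re}\sum_{j\ge1}2^{-j}e^{i(jx_1+\lambda_jy)-(j^2+\lambda_j^2+ij)t},\qquad w_{0l}=w(\cdot,0).
\]
All frequencies lie in the lattice generated by $(1,\sqrt2)$ and $(0,1)$, so $w_{0l}$ is periodic. For small $\e$ we have $u_l=1+w$, and \eqref{X2} gives $X_\infty=0$. By \eqref{far}, the function
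\[
n(y,t)=\int_\R\big(u-\phi-w\one_{\{x_1<0\}}\big)\,dx_1
\]
is well defined and is bounded on bounded time intervals. Integrating the equations of $u$ and $w$ in $x_1$ gives $n_t-n_{yy}=(w-\p_1w)(0,y,t)$, with $n(\cdot,0)=0$. Thus
\[
n(y,t)=\e\,\mathrm{Re}\sum_{j\ge1}\frac{2^{-j}}{ij}\,e^{i\lambda_jy-\lambda_j^2t}\big(1-e^{-(j^2+ij)t}\big).
\]
Taking the mean of $ne^{-i\lambda_jy}$, we see that $\|n(\cdot,t)\|_\infty\ge c_je^{-\lambda_j^2t}$ for $t\ge1$, with $c_j>0$. So $n$ does not decay exponentially. If \eqref{exp} held, then splitting the integral at $|x_1|=\Lambda t$ and using \eqref{far} would show that it does. Theorem \ref{Thm-rate} is proved.

\subsection{The stability criterion}

We prove Theorem \ref{Thm-crit}. Testing \eqref{flat} with dilations of a fixed test function gives $\|u^\flat(\cdot,t)-u_0^\flat\|_*=0$ for each $t$. Also $\|\phi_a-\phi\|_*=0$. Hence $\|u_0^\flat-\phi\|_*\le\|u(\cdot,t)-\phi_a\|_\infty$ for all $a$ and $t$. This proves necessity, by the same argument as in \cite{DYY}. Assume from now on that $\|u_0^\flat-\phi\|_*=0$.

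\emph{Step 1. Reduction to $d=1$.} For $T\ge1$ let $\tilde u=S_{t-T}u^\flat(\cdot,T)$. Its initial value again satisfies the hypothesis. By \eqref{flat}, $u^\flat-\tilde u$ has a primitive $E$, bounded on bounded time intervals, with
\[
E_t+B_1(u^\flat,\tilde u)E_x-E_{xx}=-\mathcal R,\qquad E(\cdot,T)=0.
\]
So $|E|\le Ce^{-\mu_0T}$. By interpolation, $\|u^\flat-\tilde u\|_\infty\le Ce^{-\mu_0T/2}$ for $t\ge T+1$. As $T$ is arbitrary, it suffices to treat $d=1$ and data with bounded derivatives.

\emph{Step 2. Averages of $u$ and of its flux.} Let $U_x=u$ and $U_t=u_x-f_1(u)$. Then $E=U-\int_0^x\phi$ solves $E_t+B_1(u,\phi)E_x=E_{xx}$. By hypothesis, for each $\e>0$,
\[
|E(x,0)-E(x',0)|\le\e|x-x'|+C_\e.
\]
Comparison with $E(x',0)\pm\big(C_\e+\e\sqrt{1+|x-x'|^2}+C\e t\big)$ gives $|U(x',\ell)-U(x',0)|\le C_\e+\e+C\e\ell$. Therefore, as $\ell\to\infty$,
\begin{equation}\label{inc}
-o(\ell)\le U(x+\ell,t)-U(x,t)\le\ell+o(\ell),\qquad|U(x,t+\ell)-U(x,t)|\le o(\ell)
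\end{equation}
at $t=0$, uniformly in $x$. Each of these increments is a bounded solution of a linear equation without a term of order zero. By the maximum principle, \eqref{inc} holds uniformly in $t\ge0$ as well.

\emph{Step 3. Pointwise bounds.} Let $g$ be one of $\pm U_x$, $\pm U_t$. It is a bounded solution of $g_t+f_1'(u)g_x=g_{xx}$, so $g^*(t)=\sup_xg(x,t)$ decreases to a limit $g^*_\infty$. Choose $x_n$ with $g(x_n,2n)\to g_\infty^*$. Apply Harnack's inequality to $g^*(n)-g$, which is nonnegative for $t\ge n$. For each $\ell$ we find that $g\to g_\infty^*$ uniformly on $[x_n,x_n+\ell]\times[2n-1-\ell,2n-1]$. Comparing with \eqref{inc} and letting $\ell\to\infty$, we conclude that
\begin{equation}\label{pt}
-o(1)\le u\le1+o(1),\qquad u_x=f_1(u)+o(1)
\end{equation}
as $t\to\infty$, uniformly in $x$.

\emph{Step 4. Conclusion.} Since $\|u(\cdot,t)-\phi\|_*=0$, the function $u(\cdot,t)$ takes the value $\phi(0)$ at some point $a(t)$. By \eqref{pt} and continuous dependence for \eqref{ode}, $u(a(t)+\cdot,t)\to\phi$ locally uniformly. Given a small $\e>0$, \eqref{pt} also shows that, for large $t$, $u_x<0$ wherever $\e\le u\le1-\e$. Thus $u<\e$ to the right of any point where $u<\e$, and $u>1-\e$ to the left of any point where $u>1-\e$. With the first part of \eqref{pt}, this makes the convergence uniform on $\R$. Theorem \ref{Thm-crit} is proved.

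\appendix

\section{Proof of Lemma \ref{Lem-P}}\label{App}

The map $k\mapsto P_0(\cdot\,;k)\in L^\infty$ is smooth. By Duhamel's formula and the implicit function theorem, $P$ is a smooth function of $k$ with values in $L^\infty(\R^d\times(0,T))$, for each $T$. Parabolic regularity gives joint smoothness for $t>0$.

We treat $k\in[1/2,M]$ on the torus of $w_{0l}$; the range $[-M,1/2]$ is handled in the same way on the other torus. All constants are uniform in $k$. The identity $\frac d{dt}\|P-k\|_2^2=-2\|\nabla P\|_2^2$ and Poincar\'e's inequality give exponential decay of $P-k$ in $L^2$. All derivatives of $P$ are bounded for $t\ge1$. By interpolation, $P-k$ decays exponentially in each $C^n$.

Since $P$ has average $k$, the functions $p=P_k-1$ and $p=P_{kk}$ have average zero. They solve
\[
\p_tp+\dv\big(f'(P)p\big)-\Delta p=g,
\]
with $g=-\dv f'(P)$ and $g=-\dv\big(f''(P)P_k^2\big)$ respectively. Hence
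\[
\frac12\frac d{dt}\|p\|_2^2+\|\nabla p\|_2^2=-\frac12\int p^2\dv f'(P)\,dx+\int gp\,dx.
\]
For $p=P_k-1$, both $\dv f'(P)$ and $g$ decay exponentially, together with their derivatives. The inequalities of Poincar\'e and Gronwall give exponential decay of $p$ in $L^2$, and interior estimates give it in each $C^n$. The source for $p=P_{kk}$ then decays exponentially as well, and the same argument applies. We take for $\alpha$ the smallest of the finitely many rates needed.

\end{document}
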